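# A short proof of homogenization for the Dirac operator with position-dependent mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khrabustovskyi and Lotoreichik proved that a two-dimensional Dirac operator whose mass is concentrated on small inclusions converges in the norm resolvent sense, at an explicit rate, to a Dirac operator with constant mass. We give a one-page proof that uses only an anticommutation identity and cosine series on a square. It applies to every bounded nonnegative mass with constant cell averages, so the smoothness, trace and Neumann eigenvalue hypotheses on the inclusions are unnecessary. Two supplements, not needed for that proof, remove the logarithm from the rate and show that the resulting size condition is optimal.

## 1. Introduction

### Notation

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For real $m\in L^\infty(\mathbb R^2)$ put

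$$
H_0=-i(\sigma_1\partial_1+\sigma_2\partial_2),\qquad H_m=H_0+m\sigma_3,\qquad R_m=(H_m-i)^{-1}.
$$

The operator $H_m$ is self-adjoint in $L^2(\mathbb R^2;\mathbb C^2)$ on the domain $H^1(\mathbb R^2;\mathbb C^2)$. We write $(\cdot,\cdot)$ for the $L^2$ inner product, linear in the first entry, and $\|\cdot\|$ for both the $L^2$ norm and the operator norm.

Fix $m_\star>0$, and write $H_\star$ and $R_\star$ when $m\equiv m_\star$. The *cells* are the squares $Y_k=\varepsilon k+(-\varepsilon/2,\varepsilon/2)^2$, $k\in\mathbb Z^2$.

### The known result

For $0<\varepsilon\le\varepsilon_0<1$, let each cell $Y_k$ contain an inclusion $D_{k,\varepsilon}$. Let $d_{k,\varepsilon}\le\varepsilon/\sqrt2$ be the radius of the smallest disk containing it. Define

$$
m_\varepsilon=\sum_{k}\frac{m_\star\varepsilon^2}{|D_{k,\varepsilon}|}\,\mathbf 1_{D_{k,\varepsilon}} .
$$

The hypotheses of [KL] are the following.

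- **(A1)** $d_\varepsilon:=\inf_k d_{k,\varepsilon}>0$.
- **(A2)** Each $D_{k,\varepsilon}$ contains a disk of radius $\rho\, d_{k,\varepsilon}$, where $\rho\in(0,1)$ is fixed.
- **(A3)** The inclusions are connected $C^{2,1}$ domains. For the rescaled domains $d_{k,\varepsilon}^{-1}D_{k,\varepsilon}$, the $H^1\to L^2$ boundary trace operators have norm at most $C_{\rm tr}$, and the first nonzero Neumann eigenvalues are at least $\Lambda_{\rm N}>0$, uniformly in $k$ and $\varepsilon$.

**Theorem A** (Khrabustovskyi and Lotoreichik [KL, Theorem 2.4]). *Assume (A1)–(A3) and*

$$
\eta_\varepsilon:=\frac{\varepsilon^2}{d_\varepsilon}\Big(\ln\frac{\varepsilon}{d_\varepsilon}\Big)^{1/2}\longrightarrow0\qquad(\varepsilon\to0).
$$

*Then $H_{m_\varepsilon}\to H_\star$ in the norm resolvent sense, and $\|R_{m_\varepsilon}-R_\star\|\le C\eta_\varepsilon$. The constant $C$ depends only on $\varepsilon_0,m_\star,\rho,C_{\rm tr},\Lambda_{\rm N}$.*

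The proof in [KL] has two main parts. The first bounds the form of $H_{m_\varepsilon}-H_\star$ on $H^1\times H^1$. It rests on six lemmas about functions on inclusions, disks, circles and squares. The second bounds the $H^1$ norm by the graph norm of $H_{m_\varepsilon}$. It expands $\|H_{m_\varepsilon}v\|^2$ by a formula from [BCLS], controls the resulting boundary integrals through Robin and Steklov-type eigenvalues, and absorbs the errors for small $\varepsilon$.

We know of no other proof of Theorem A. Related operator estimates concern Dirac operators with fixed periodic coefficient profiles [SF], first-order systems of bounded contrast [DGJ], and lower-order perturbations of second-order operators [B].

### What is new

Our main contribution is a short proof of the following more general statement.

**Theorem 1.** *Let $\varepsilon>0$ and $M<\infty$, and let $m$ be a measurable function with*

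$$
0\le m\le M,\qquad \int_{Y_k}m=m_\star\varepsilon^2\quad\text{for all }k\in\mathbb Z^2. \tag{1}
$$

*Then, with $L=1+\ln(M/m_\star)$,*

$$
\|R_m-R_\star\|\le 3(1+m_\star)\,\varepsilon\sqrt{ML}.
$$

**Theorem 1 implies Theorem A.** By (A1) and (A2), $|D_{k,\varepsilon}|\ge\pi\rho^2d_\varepsilon^2$. So $m_\varepsilon$ satisfies (1) with

$$
M=\frac{m_\star\varepsilon^2}{\pi\rho^2d_\varepsilon^2},\qquad\text{that is,}\qquad \varepsilon\sqrt M=\Big(\frac{m_\star}{\pi\rho^2}\Big)^{1/2}\frac{\varepsilon^2}{d_\varepsilon}. \tag{2}
$$

Since $\pi>e$ and $\ln(\varepsilon/d_\varepsilon)\ge\frac12\ln2$,

$$
L\le 2\ln\frac1\rho+2\ln\frac{\varepsilon}{d_\varepsilon}\le\Big(2+4\log_2\frac1\rho\Big)\ln\frac{\varepsilon}{d_\varepsilon}.
$$

Hence $\|R_{m_\varepsilon}-R_\star\|\le C(m_\star,\rho)\,\eta_\varepsilon$. This holds for every $\varepsilon$, and (A3) is not used. ∎

The main simplification is to pair $H_mv$ with $\sigma_3v$ instead of with itself. The mass is then never differentiated, and no boundary terms arise. The whole second part of the proof in [KL] reduces to the triangle inequality. The six lemmas of the first part are replaced by one estimate for a cosine series.

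The authors of [KL] ask whether the condition $\eta_\varepsilon\to0$ is necessary and whether their rate is sharp. Section 3 answers both questions in the negative. We obtain the rate $\varepsilon^2/d_\varepsilon$, and for inclusions of comparable sizes we show that convergence holds if and only if $\varepsilon^2/d_\varepsilon\to0$.

**Sources of the ideas.** From [KL] we keep the weak form of the resolvent identity and the comparison with cell averages. Our estimate (8) plays the role of their Lemma 4.5. Identity (4) is the classical energy identity for symmetric positive systems [F], applied to $\sigma_3H_m$. The frequency splitting in Step 2 is the device familiar from the Brezis–Gallouet inequality [BG]. No result from these papers is used in the proofs.

## 2. Proof of Theorem 1

Put $V=m-m_\star$. By (1), $M\ge m_\star$, the function $V$ has mean zero on each cell, and $|V|\le\min(M,\,m+m_\star)$.

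Fix unit vectors $f,g\in L^2(\mathbb R^2;\mathbb C^2)$, and set $u=R_\star f$ and $v=R_m^*g=(H_m+i)^{-1}g$. The resolvent identity $R_m-R_\star=-R_mV\sigma_3R_\star$ gives

$$
\big((R_m-R_\star)f,g\big)=-(\sigma_3u,Vv). \tag{3}
$$

### Step 1. Bounds on $u$ and $v$

Let $w\in H^1(\mathbb R^2;\mathbb C^2)$. By Plancherel's theorem, $\|H_0w\|=\|\nabla w\|$. Since $H_0$ is symmetric and anticommutes with $\sigma_3$, the number $(H_0w,\sigma_3w)=-(\sigma_3w,H_0w)$ is purely imaginary. Therefore $\|H_\star w\|^2=\|\nabla w\|^2+m_\star^2\|w\|^2$, and

$$
\int m|w|^2=\operatorname{Re}\,(H_mw,\sigma_3w). \tag{4}
$$

By self-adjointness, $\|H_\star u\|^2+\|u\|^2=1=\|H_mv\|^2+\|v\|^2$. Consequently

$$
\|u\|,\quad\|\nabla u\|,\quad\|v\|,\quad\|H_mv\|,\quad\|m^{1/2}v\|\quad\text{are all at most }1. \tag{5}
$$

Using $m^2\le Mm$ and $V^2\le M(m+m_\star)$, we get

$$
\|\nabla v\|\le\|H_mv\|+\|mv\|\le1+\sqrt M,\qquad\quad \|Vv\|\le\sqrt{M(1+m_\star)}. \tag{6}
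$$

### Step 2. One cell

Translate a cell to $Y=(0,\varepsilon)^2$. For $n\in\{0,1,2,\dots\}^2$, let $e_n$ be the function $\cos(\pi n_1x_1/\varepsilon)\cos(\pi n_2x_2/\varepsilon)$ normalized in $L^2(Y)$. These functions form an orthonormal basis, and $|e_n|\le2/\varepsilon$. Write $\hat w_n=\int_Ywe_n$. For $w\in H^1(Y;\mathbb C^2)$,

$$
\sum_n|n|^2|\hat w_n|^2=\frac{\varepsilon^2}{\pi^2}\|\nabla w\|_{L^2(Y)}^2 . \tag{7}
$$

In particular, the Poincaré inequality holds on $Y$ with constant $\varepsilon/\pi$.

Put $\kappa=M/m_\star\ge1$. We have $\hat V_0=0$, and $\hat V_n=\hat m_n$ for $n\ne0$. So (1) gives

$$
|\hat V_n|\le2m_\star\varepsilon,\qquad\sum_n|\hat V_n|^2\le\int_Ym^2\le\kappa\, m_\star^2\varepsilon^2 .
$$

For $j\ge1$ there are $2j+1\le3j$ indices $n$ with $\max(n_1,n_2)=j$. Use the first bound for $j\le\sqrt\kappa$ and the second for $j>\sqrt\kappa$:

$$
\sum_{n\ne0}\frac{|\hat V_n|^2}{|n|^2}\le m_\star^2\varepsilon^2\Big(\sum_{1\le j\le\sqrt\kappa}\frac{12}{j}+1\Big)\le m_\star^2\varepsilon^2(13+6\ln\kappa)\le16\,m_\star^2\varepsilon^2L .
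$$

Since $\int_YVw=\sum_{n\neq0}\hat V_n\hat w_n$, the Cauchy–Schwarz inequality and (7) yield

$$
\Big|\int_YVw\Big|\le\frac4\pi\,m_\star\varepsilon^2\sqrt L\;\|\nabla w\|_{L^2(Y)} . \tag{8}
$$

### Step 3. Summing over the cells

Let $a_k\in\mathbb C^2$ be the mean of $u$ over $Y_k$, and let $Pu$ be the function equal to $a_k$ on $Y_k$. By (5) and the Poincaré inequality, $\varepsilon^2\sum_k|a_k|^2\le1$ and $\|u-Pu\|\le\varepsilon/\pi$. Insert $u=(u-Pu)+Pu$ in (3) and apply Cauchy–Schwarz to each part:

$$
\big|\big((R_m-R_\star)f,g\big)\big|\le\frac\varepsilon\pi\|Vv\|+\frac1\varepsilon\Big(\sum_k\Big|\int_{Y_k}Vv\Big|^2\Big)^{1/2}. \tag{9}
$$

By (6) and (8), the right side is at most

$$
\frac\varepsilon\pi\Big(\sqrt{M(1+m_\star)}+4m_\star(1+\sqrt M)\sqrt L\Big).
$$

Since $m_\star\le M$,

$$
m_\star(1+\sqrt M)\le(\sqrt{m_\star}+m_\star)\sqrt M\le\tfrac32(1+m_\star)\sqrt M. \tag{10}
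$$

As $L\ge1$, the total is at most $\frac7\pi(1+m_\star)\varepsilon\sqrt{ML}$. Taking the supremum over $f$ and $g$ proves Theorem 1, and hence Theorem A. ∎

## 3. Supplements: the optimal size condition

Nothing in this section is needed for Theorem A.

### 3.1. Removing the logarithm

The logarithm enters only through (8). A slightly longer cell estimate avoids it. It combines Steklov smoothing, a standard tool in homogenization [ZP], with the spinor form of the Cauchy–Pompeiu formula.

**Theorem 2.** *Under assumption (1),*

$$
\|R_m-R_\star\|\le37(1+m_\star)\,\varepsilon\sqrt M .
$$

*In particular, by (2), hypotheses (A1) and (A2) imply $\|R_{m_\varepsilon}-R_\star\|\le C(m_\star,\rho)\,\varepsilon^2/d_\varepsilon$.*

*Proof.* Let $Y$ be a cell and $Q$ the concentric square of side $3\varepsilon$. We claim that for $w\in H^1(\mathbb R^2;\mathbb C^2)$,

$$
\Big|\int_YVw\Big|\le2m_\star\varepsilon^2\|\nabla w\|_{L^2(Q)}+2\varepsilon\sqrt{m_\star M}\,\|H_0w\|_{L^1(Q)}. \tag{11}
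$$

By density we may take $w$ smooth. For $x\in Y$, let $Sw(x)$ be the mean of $w$ over the disk $B(x,\varepsilon)\subset Q$. We split $w=Sw+(w-Sw)$.

Let $c$ be the mean of $w$ over $Q$. The Cauchy–Schwarz and Poincaré inequalities give

$$
|Sw(x)-c|\le(\pi\varepsilon^2)^{-1/2}\,\frac{3\varepsilon}{\pi}\,\|\nabla w\|_{L^2(Q)}\le\|\nabla w\|_{L^2(Q)}.
$$

Since $\int_YV=0$ and $\int_Y|V|\le2m_\star\varepsilon^2$, the quantity $|\int_YV\,Sw|$ is bounded by the first term on the right of (11).

For the other part, use polar coordinates $y=x+r\omega$ with $\omega=(\cos\theta,\sin\theta)$. Then

$$
(\sigma_1\omega_1+\sigma_2\omega_2)\,iH_0=\partial_r+i\sigma_3r^{-1}\partial_\theta ,
$$

and the matrix $\sigma_1\omega_1+\sigma_2\omega_2$ is unitary. Apply this identity to $w$ and integrate with respect to $d\theta\,dr$ over $0<\theta<2\pi$, $0<r<t$, where $t\le\varepsilon$. The $\partial_\theta$ term integrates to zero, so

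$$
\Big|w(x)-\frac1{2\pi}\int_0^{2\pi}w(x+t\omega)\,d\theta\Big|\le\frac1{2\pi}\int_Q\frac{|H_0w(y)|}{|x-y|}\,dy .
$$

Averaging in $t$ with weight $2t/\varepsilon^2$ gives the same bound for $|w(x)-Sw(x)|$. For every $y$, splitting at $|x-y|=s:=\varepsilon\sqrt{m_\star/M}$ gives

$$
\int_Y\frac{|V(x)|}{|x-y|}\,dx\le2\pi Ms+\frac{2m_\star\varepsilon^2}{s}\le4\pi\varepsilon\sqrt{m_\star M}.
$$

By Fubini's theorem, $\int_Y|V|\,|w-Sw|$ is bounded by the second term on the right of (11). This proves the claim.

Now apply (11) to the function $v$ of Section 2. Since $\int_Qm=9m_\star\varepsilon^2$,

$$
\|H_0v\|_{L^1(Q)}\le3\varepsilon\|H_mv\|_{L^2(Q)}+3\varepsilon\sqrt{m_\star}\,\|m^{1/2}v\|_{L^2(Q)}.
$$

Almost every point lies in exactly nine of the squares $Q$. So (5), (6) and (10) give

$$
\begin{aligned}
\Big(\sum_k\Big|\int_{Y_k}Vv\Big|^2\Big)^{1/2}
&\le6\varepsilon^2m_\star(1+\sqrt M)+18\varepsilon^2(\sqrt{m_\star}+m_\star)\sqrt M\\
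&\le36(1+m_\star)\,\varepsilon^2\sqrt M .
\end{aligned}
$$

Inserting this and (6) in (9) finishes the proof. ∎

Thus the rate $\eta_\varepsilon$ is not sharp when $d_\varepsilon/\varepsilon\to0$. The condition $\eta_\varepsilon\to0$ is not necessary either. For $d_\varepsilon=\varepsilon^2|\ln\varepsilon|^{\alpha}$ with $0<\alpha\le\frac12$ it fails, yet Theorem 2 gives convergence.

### 3.2. Failure at size $\varepsilon^2$

**Proposition 3.** *Assume (A1) and (A2). Suppose that $\sup_kd_{k,\varepsilon}\le A\varepsilon^2$ along a sequence $\varepsilon\to0$, with $A$ fixed. Then along this sequence $R_{m_\varepsilon}$ does not converge to $R_\star$, even strongly.*

*Proof.* Suppose it converges strongly. Write $m=m_\varepsilon$ and $V=m-m_\star$. Constants below do not depend on $\varepsilon$. Fix a nonzero $u\in C_c^\infty(\mathbb R^2;\mathbb C^2)$ with support $K$, and put $w=R_m(H_\star-i)u-u$. Then

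$$
\|w\|\to0,\qquad(H_m-i)w=-V\sigma_3u. \tag{12}
$$

Since $Vu=(H_m-H_\star)\sigma_3u$, it follows from (12) that

$$
(Vu,w)=(\sigma_3u,H_mw)-(H_\star\sigma_3u,w)=-\int V|u|^2+o(1).
$$

The last integral is $O(\varepsilon)$, because $\int_{Y_k}V=0$, $\int_{Y_k}|V|\le2m_\star\varepsilon^2$, and $|u|^2$ is Lipschitz with compact support. As $(w,\sigma_3w)$ is real, (4) and (12) now give

$$
\int m|w|^2=-\operatorname{Re}\,(Vu,w)\longrightarrow0. \tag{13}
$$

Choose disks $B(x_k,r_k)\subset D_{k,\varepsilon}$ with $r_k=\rho\,d_{k,\varepsilon}$, and set

$$
\psi(x)=\sum_k\big(1-|x-x_k|/r_k\big)_+ ,\qquad \varphi=\psi\sigma_3u\in H^1(\mathbb R^2;\mathbb C^2).
$$

On $D_{k,\varepsilon}$ we have

$$
m\ge \frac{m_\star\varepsilon^2}{\pi d_{k,\varepsilon}^2}\ge \frac{m_\star}{\pi Ad_{k,\varepsilon}}.
$$

In particular, $m\ge2m_\star$ on the inclusions when $\varepsilon$ is small. Since $\int_{Y_k}\psi=\pi r_k^2/3$, we obtain for such $\varepsilon$

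$$
\psi+|\nabla\psi|\le Cm,\qquad V\psi\ge\tfrac12m\psi,\qquad\int_{Y_k}m\psi\ge\tfrac13m_\star\rho^2\varepsilon^2 .
$$

The last two inequalities and the convergence of Riemann sums give

$$
\liminf\int V\psi|u|^2\ge\tfrac16m_\star\rho^2\|u\|^2>0.
$$

The first inequality, together with $\psi\le1$, gives $|(H_m+i)\varphi|\le C'm\mathbf 1_K$. Hence, by (12) and (13),

$$
\int V\psi|u|^2=-\big(w,(H_m+i)\varphi\big)\le C'\Big(\int_Km\Big)^{1/2}\Big(\int m|w|^2\Big)^{1/2}\longrightarrow0,
$$

because $\int_Km$ stays bounded by (1). This is a contradiction. ∎

Theorem 2 and Proposition 3 together give the exact condition for inclusions of comparable sizes.

**Corollary 4.** *Assume (A1) and (A2), and that $\sup_kd_{k,\varepsilon}/d_\varepsilon$ is bounded uniformly in $\varepsilon$. Then $H_{m_\varepsilon}\to H_\star$ in the norm resolvent sense if and only if $\varepsilon^2/d_\varepsilon\to0$.*

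We do not claim that the rate in Theorem 2 is optimal.
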